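# Ferromagnetism and demixing of two-component hard-core lattice bosons: a rigorous phase diagram at weak exchange

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ground states of the bosonic t-J model on the square, triangular, cubic and stacked triangular lattices, at any filling strictly between zero and one. We prove that the number of pseudo-spin singlets at separation $u$ is at most a constant times $|u|^2$ times the excitation energy of the exchange-free model, uniformly in the volume. We then apply this inequality to the phase diagram at weak exchange, including antiferromagnetic exchange, for which Monte-Carlo methods have a sign problem. For isotropic exchange the ground state is an exactly saturated ferromagnet, with spin gap of order $L^{-2}$. On one side of the isotropic line the two species demix and there is no in-plane order at any wave vector. On the other side, in-plane ferromagnetic order extends at least to a length that diverges at the line. In particular, the triangular-lattice model with antiferromagnetic XY exchange is demixed at large hopping, where its effective quantum XY model has an in-plane ferromagnet.

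## I. Introduction

Two species of strongly repulsive bosonic atoms in an optical lattice form a quantum magnet, and removing atoms dopes it with mobile holes. The bosonic t-J model describes this situation. Its antiferromagnetic (AF) version has become a target of quantum simulation [1].

Kuno, Kataoka and Ichinose [2] studied the model through an effective quantum XY model. They added a term that suppresses density fluctuations, assumed homogeneous densities, and simulated the remaining phase variables. They found a ferromagnetic (FM) phase with two condensates, called FM+2SF. On the triangular lattice with AF XY exchange they found in-plane FM order at large hopping, whereas their quasi-classical simulation of a stacked lattice gave separation of the two species.

Quantum Monte-Carlo results are available for FM transverse exchange [3]. For isotropic AF exchange, exact diagonalization [4] and density-matrix renormalization on cylinders [5,6] indicate a polarized phase at large hopping or large doping. On the rigorous side, bosons have a polarized ground state when there are no spin-dependent forces [4,7,8], as in the one-hole theorem of Nagaoka and Tasaki [9]. These proofs use positivity of the wave function, which AF exchange destroys. The spin gap closes as the volume grows, so ordinary perturbation theory extends them only to couplings that vanish in the thermodynamic limit. We know of no earlier proof that this ferromagnet survives a fixed AF exchange.

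Here we give such a proof for the microscopic model at every fractional filling. Sec. II introduces the model and states the main inequality, which is derived in Sec. III. Sec. IV obtains the phase diagram and the spin gap and compares them with Ref. [2]. Sec. V lists what remains open.

## II. Bosonic t-J model and the singlet inequality

### A. Model and main result

Let $\Lambda=(\mathbb Z/L\mathbb Z)^d$ with $d\ge2$, and let $|i-j|$ be the sup-norm distance on $\Lambda$. A pair $e=\{i,j\}$ is a bond if $i-j\in\mathcal D$. Here $\mathcal D=-\mathcal D$ is a subset of $\{-1,0,1\}^d\setminus\{0\}$ containing all coordinate unit vectors, and $z=|\mathcal D|$. This covers the four lattices named above. Each site is empty or holds one $a$- or $b$-boson, and

$$
H=-t\sum_{\langle i,j\rangle}(a_i^\dagger a_j+b_i^\dagger b_j+\text{h.c.})+\sum_{\langle i,j\rangle}\big[J(S^x_iS^x_j+S^y_iS^y_j)+J_zS^z_iS^z_j+Wn_in_j\big],\tag{2.1}
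$$

with $t>0$. Ref. [2] has $W=0$. Other values of $W$ give the conventions of Refs. [4–6].

Let $U_e$ swap the states of the two sites of $e$, and let $\chi_e$ project on exactly one of them being occupied. The hopping operator on $e$ is $T_e=U_e\chi_e$. The projectors on a singlet and on an unlike pair are

$$
\Pi_{ij}=\tfrac14n_in_j-\vec S_i\cdot\vec S_j,\qquad D_{ij}=n^a_in^b_j+n^b_in^a_j .
$$

With $V=W+J_z/4$ we have

$$
H=H_0-J\sum_e\Pi_e+\frac{J-J_z}{2}\sum_eD_e,\qquad H_0=-t\sum_eT_e+V\sum_{\langle i,j\rangle}n_in_j .\tag{2.2}
$$

Let $E(N)$ and $\psi_N$ be the ground-state energy and ground state of $H_0$ with $N$ particles, all of species $a$. By the Perron–Frobenius theorem, $\psi_N$ is unique and strictly positive.

Throughout we fix $\delta\in(0,\frac12]$ and assume

$$
|V|\le t,\qquad \delta\le N/|\Lambda|\le1-\delta,\qquad L\ge L_0 .\tag{2.3}
$$

The positive constants $L_0,R,C_*,C,c$ depend only on $\delta$ and the lattice. The last two may change from line to line.

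**Theorem 1.** *On the $N$-particle space, for every $u\neq0$,*

$$
\sum_{i\in\Lambda}\Pi_{i,i+u}\le\frac{C_*|u|^2}{t}\,\big(H_0-E(N)\big).\tag{2.4}
$$

Put $J_*=t/(zC_*)$. Summing (2.4) over $u\in\mathcal D$ gives, for all $J\le J_*$,

$$
H-E(N)\ge\tfrac12\big(H_0-E(N)\big)+\frac{J-J_z}{2}\sum_eD_e .\tag{2.5}
$$

The energy $E(N)$ is not known, yet it must be subtracted exactly. An error proportional to the volume, however small, would spoil saturation. We therefore modify a given state only where it contains singlets, so that all errors are proportional to singlet densities. We set $t=1$ until Sec. IV.

### B. Chemical potential and local energies

For $B\subset\Lambda$ let $n_B$ be the particle number in $B$, and define

$$
K_B=\sum_{e=\{i,j\}\subset B}(-T_e+Vn_in_j)-\mu n_B,\qquad G_B=\sum_{e\subset B}(\chi_e-T_e).
$$

We write $K=K_\Lambda$. The operator $G_B\ge0$ is the Laplacian of the graph whose vertices are configurations in $\{0,a,b\}^B$ and whose edges are hops. Its null vectors have equal amplitudes on configurations connected by hops.

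A state $v$ is a family of pseudo-spin vectors $v(X)$, indexed by the set $X$ of occupied sites. These vectors may carry an auxiliary tensor factor. Let $X^e$ be $X$ after the swap on $e$. For a function $w\ge0$, let $\mathcal E_B(w)$ be the expectation of $K_B$ in the one-species vector $\sqrt w$:

$$
\mathcal E_B(w)=-\sum_{e\subset B}\ \sum_{X:\chi_e(X)=1}\sqrt{w(X)w(X^e)}+(\text{terms linear in }w).
$$

Let $E_B$ be the lowest one-species eigenvalue of $K_B$ over all particle numbers. The Cauchy–Schwarz inequality gives the comparison familiar from Refs. [7,8],

$$
\langle v,K_Bv\rangle\ge\mathcal E_B(w)\ge E_B\|v\|^2,\qquad w(X)=\|v(X)\|^2 .\tag{2.6}
$$

**Lemma 1.** *There is $\mu\in[-z,2z]$ with the following properties.*

*(a) $E_\Lambda=E(N)-\mu N$.*

*(b) If $B$ is a cube of side $\ell$ with $R\le\ell\le L-2$, then $K_B-E_B\ge c\ell^d$ on states in which $B$ has no particle, or has at most one hole.*

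*Proof.* For (a) it suffices to show that $E(N)$ is convex in $N$. We adapt the method used for the exclusion process in Ref. [10]. A polynomial is *stable* if it does not vanish when all variables lie in the open upper half-plane. A linear map $\mathcal T$ on multi-affine polynomials sends stable polynomials to stable ones or to zero if its symbol $\mathcal T[\prod_i(x_i+y_i)]$ is stable [11].

Represent the one-species configuration $X$ by $\prod_{i\in X}x_i$. For $\tau>0$, the symbol of $e^{\tau(T_{12}-Vn_1n_2)}$ is a product of factors $x_i+y_i$ and

$$
e^{-\tau V}x_1x_2+y_1y_2+\cosh\tau\,(x_1y_2+x_2y_1)+\sinh\tau\,(x_1y_1+x_2y_2).
$$

After rescaling $x\to e^{\tau V/2}x$, this quadratic form has eigenvalues

$$
\tfrac12\big(1\pm e^{\tau(V/2+1)}\big),\qquad \tfrac12\big(-1\pm e^{\tau(V/2-1)}\big).
$$

Exactly one is positive, and the form is positive on the positive orthant. It is therefore stable, because the real and imaginary parts of a forbidden zero would span a plane on which it is positive definite.

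By the Trotter formula and Hurwitz's theorem, $e^{-\beta H_0}\prod_i(1+x_i)$ is stable. Setting all variables equal gives a real-rooted polynomial with coefficients $Z_N=\langle 1_N,e^{-\beta H_0}1_N\rangle>0$, where $1_N$ is the sum of all $N$-particle configurations. Newton's inequalities give $Z_N^2\ge Z_{N-1}Z_{N+1}$. Convexity follows as $\beta\to\infty$.

For (b), use the identity

$$
H_0+zN=\sum_{e=\{i,j\}}\big[(\chi_e-T_e)+(2+V)n_in_j\big].\tag{2.7}
$$

Every summand is nonnegative. Fix a cube $B_0$ with $\delta|B_0|\ge2$. The terms inside it have a strictly positive sum when $n_{B_0}\ge2$, because hops can make two particles adjacent. That sum is thus at least $c(n_{B_0}-1)$. Averaging over translates gives $E(N)+zN\ge\kappa N$, with $\kappa\in(0,1]$ depending only on $\delta$ and the lattice. Since $E(N)-\mu N\le0$ by (a), we get $\mu\ge-z+\kappa$.

The positive product state of density $p=\kappa/(3z)$ now gives

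$$
E_B\le\big(-\kappa p+\tfrac32zp^2\big)\ell^d+C\ell^{d-1}\le-c\ell^d
$$

for large $\ell$. This proves the claim for an empty cube.

The particle–hole transformation maps the one-species model to itself, with $N\to|\Lambda|-N$ and $\mu\to zV-\mu$, up to a constant and boundary terms. Hence $\mu\le2z$, and $E_B$ lies at least $c\ell^d$ below the energy of the full cube. One hole changes that energy by at most $C$. ∎

## III. Derivation of the singlet inequality

Fix a normalized $N$-particle state $\Psi$. Let $\overline O$ be the expectation of $O$ in $\Psi$, averaged over all translates of $O$. Put

$$
\Delta=\frac{\langle H_0\rangle-E(N)}{|\Lambda|}=\frac{\langle K\rangle-E_\Lambda}{|\Lambda|},\qquad m=\max_{i\ne j}\frac{\overline{\Pi_{ij}}}{|i-j|^2}.\tag{3.1}
$$

Theorem 1 is the statement $m\le C_*\Delta$.

For a set $\Sigma$, let $\Sigma^+$ consist of the sites within distance one of it. A *packing* is a maximal family of translates of $\Sigma$ whose enlargements $\Sigma^+$ are disjoint. By maximality it has at least $|\Lambda|/|\Sigma^+-\Sigma^+|$ members, where $\Sigma^+-\Sigma^+$ is the difference set. No bond meets two members.

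### A. Regions without particles or without holes

**Lemma 2.** *Let $B$ be a cube of side $R\le\ell\le L-2$, and let $i,j\notin B$. Let $Z$ be either the projector on "$B$ has no particle" or the projector on "$B$ has at most one hole". Then $F=\Pi_{ij}Z$ satisfies*

$$
\overline F\le C\Delta+\frac C\ell\max_e\big(\overline F+\overline{U_eFU_e}\big),\tag{3.2}
$$

*where $e$ runs over the bonds that leave $B$ or contain $i$ or $j$.*

*Proof.* Measure $F$. If the outcome is 1, replace the state of $B$ by a ground state of $K_B$. This operation changes an observable $O$ into

$$
(1-F)O(1-F)+F\,\Theta(O)F,
$$

where $\Theta$ is the partial expectation in that ground state, so $\|\Theta(O)\|\le\|O\|$.

Since $K_B$ commutes with $F$, it changes by $F(E_B-K_B)\le-c\ell^dF$. There are at most $C\ell^{d-1}$ bonds of the listed kind. For each of them, the expectation of the bond term $O$ changes by at most

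$$
2\|F\Psi\|\,\|FO\Psi\|+2\|O\|\,\|F\Psi\|^2\le C\big(\langle F\rangle+\langle U_eFU_e\rangle\big).
$$

All other terms of $K$ are unchanged.

Perform the operation on every member of a packing of $B\cup\{i,j\}$. This set is a union of three cubes of side at most $\ell$, so the packing has at least $c|\Lambda|/\ell^d$ members. The energy changes add, and the final energy is at least $E_\Lambda$ by (2.6). Averaging over translates of the packing gives (3.2). ∎

We draw two consequences. Let $n=|i-j|$. A swap changes the separation of a pair by at most one, so

$$
\overline{\Pi_{ij}Z}\le C\Delta+C(n+1)^2m/\ell .\tag{3.3}
$$

For empty cubes the estimate can be iterated. Let $Z_k(y)$ project on configurations in which every particle is at distance at least $k$ from the site $y$. For $k\ge1$ this says that a cube of side $2k-1$ is empty. Let $\nu_k(n)$ be the maximum of $\overline{\Pi_{ij}Z_k(y)}$ over all $y$ and all $|i-j|\le n$. The product vanishes if $i$ or $j$ lies in the cube. Otherwise, no bond in (3.2) meets the concentric cube of side $2k-3$. Therefore, for $k$ larger than a constant,

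$$
\nu_k(n)\le C\Delta+(C/k)\,\nu_{k-1}(n+1).
$$

Iterate as long as $C/k\le e^{-2}$, and then use $\nu_k(n)\le n^2m$. This gives

$$
\nu_k(n)\le C\Delta+Ce^{-2k}(n+k)^2m,\qquad0\le k\le L/4 .\tag{3.4}
$$

### B. Rearrangement of particles in a cube

Holes exchange particles by passing through intermediate configurations. We must exclude that a low-energy state gives these configurations negligible weight. The idea is that moving a weight $s$ inside a cube costs $O(s)$ at its boundary. If it fills a near-zero of the wave function, it gains an arbitrarily large multiple of $s$.

**Lemma 3.** *Let $B$ be a fixed cube of side at most $L-2$. Let a projector $F$ and an operator $A\ge0$ act on $B$ and commute with each other and with every $n_i$. Suppose that $F$ commutes with $T_e$ for $e\subset B$, and that $G_B+A$ is strictly positive on the range of $F$. Then for each $\varepsilon>0$ there is $M$, independent of $L,N,V,\Psi$, such that*

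$$
\overline F\le\varepsilon\max_{e\text{ leaving }B}\big(\overline F+\overline{U_eFU_e}\big)+M\big(\Delta+\overline A\big).\tag{3.5}
$$

*Proof. Step 1: one cube.* Let $v$ be a unit vector in the range of $F$, with any auxiliary factor and a fixed particle number in $B$. Put $w(\xi)=\|v(\xi)\|^2$. Let $\pi$ be the uniform distribution on the sets $\xi\subset B$ with that particle number, and put $w'=(1-s)w+s\pi$. We claim that for every $\lambda>0$ there is $s\in(0,\frac12]$, independent of $v$, such that

$$
\langle v,(K_B+A)v\rangle-\mathcal E_B(w')\ge\lambda s .\tag{3.6}
$$

The left side is $I_1+I_2$, where $I_1=\langle v,(K_B+A)v\rangle-\mathcal E_B(w)\ge0$ and

$$
I_2=\mathcal E_B(w)-\mathcal E_B(w')=s\big[\mathcal E_B(w)-\mathcal E_B(\pi)\big]+\sum_{(\xi,\xi')}g(\xi,\xi').
$$

The sum is over ordered pairs related by a hop, with

$$
g=\sqrt{w'(\xi)w'(\xi')}-(1-s)\sqrt{w(\xi)w(\xi')}-s\sqrt{\pi(\xi)\pi(\xi')}\ge0 .
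$$

Thus $I_2\ge-C_Bs+\sum g$, with $C_B$ depending only on $B$. Put $\mathcal N=2^{|B|}$, take $\omega>1$, and let $\eta=\omega^{-\mathcal N}/\mathcal N$.

Suppose first that $w(\xi)\ge\eta$ for all $\xi$. With $f(\xi)=v(\xi)/\|v(\xi)\|$,

$$
I_1=\tfrac12\sum_{e,\ \xi:\chi_e(\xi)=1}\sqrt{w(\xi)w(\xi^e)}\,\|f(\xi^e)-U_ef(\xi)\|^2+\sum_\xi w(\xi)\langle f(\xi),Af(\xi)\rangle .
$$

The vector $f$ lies in the range of $F$ and has norm at least one. Hence $I_1\ge\eta\langle f,(G_B+A)f\rangle\ge\eta\gamma$, where $\gamma>0$ is the lowest eigenvalue of $G_B+A$ on that range.

Suppose instead that some weight is below $\eta$. Follow a path of at most $\mathcal N$ hops from a set of weight at least $1/\mathcal N$ to a set of weight below $\eta$. At some step the weight drops by more than a factor $\omega$. At the first such step, $w(\xi)\ge\eta$ and $w(\xi')\le w(\xi)/\omega$.

Put $x=(1-s)w(\xi)$ and $y=(1-s)w(\xi')$. For $s\le\eta/(2\omega)$ we have $(y+s/\mathcal N)/x\le2/\omega$, so

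$$
g(\xi,\xi')\ge\sqrt{x(y+s/\mathcal N)}-\sqrt{xy}-s\ge s\Big(\frac{\sqrt{\omega/8}}{\mathcal N}-1\Big).
$$

Choose $\omega$ large enough for (3.6) to hold in this case. Then choose $s\le\eta/(2\omega)$ with $(\lambda+C_B)s\le\eta\gamma$, which settles the first case.

*Step 2: many cubes.* Take a packing $\{B_\alpha\}$, with operators $F_\alpha$ and $A_\alpha$. Decompose $\Psi=\sum_\sigma\Psi_\sigma$ according to the eigenvalues $\sigma_\alpha\in\{0,1\}$ of the commuting $F_\alpha$. Put $P(X,\sigma)=\|\Psi_\sigma(X)\|^2$.

Define commuting Markov kernels $\mathcal R_\alpha$ that leave $\sigma$ fixed. If $\sigma_\alpha=1$, then with probability $s$ the kernel $\mathcal R_\alpha$ replaces $X\cap B_\alpha$ by a uniformly random subset of $B_\alpha$ of equal size. Otherwise it does nothing. Let $p$ be the $X$-marginal of $\prod_\alpha\mathcal R_\alpha P$. Then $E_\Lambda\le\mathcal E_\Lambda(p)$.

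We bound $\mathcal E_\Lambda(p)$ from above, term by term. By Cauchy–Schwarz, the overlap

$$
\sum_\sigma\sum_{X:\chi_e(X)=1}\sqrt{P(X,\sigma)P(X^e,\sigma)}
$$

does not decrease when labels $\sigma_\alpha$ are summed out. Nor does it decrease under a kernel whose cube is disjoint from $e$. For each bond we may thus omit all kernels whose cubes it does not meet.

1. *Terms meeting no cube.* Here $T_e$ commutes with all $F_\alpha$, so the overlap is at least $\langle T_e\rangle$. Diagonal terms are unchanged.

2. *A bond leaving $B_\alpha$.* Sum $\mathcal R_\alpha P$ over $\sigma_\alpha$. The result dominates the corresponding weights of $\Phi=(1-s'F_\alpha)\Psi$, where $s'=1-\sqrt{1-s}\le s$. The overlap is therefore at least $\langle\Phi,T_e\Phi\rangle$. The interaction changes by at most $s\langle F_\alpha\rangle$. The energy of this bond rises by at most $3s(\langle F_\alpha\rangle+\langle U_eF_\alpha U_e\rangle)$.

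3. *Terms inside $B_\alpha$.* Fix $\sigma$, the set $X\setminus B_\alpha$ and the number $n_{B_\alpha}$. All are conserved by $K_{B_\alpha}$ and $A_\alpha$. Apply (2.6) to the corresponding component of $\Psi$ if $\sigma_\alpha=0$, and (3.6) if $\sigma_\alpha=1$. After summation, the energy rises by at most $\langle A_\alpha\rangle-\lambda s\langle F_\alpha\rangle$.

Altogether,

$$
\lambda s\sum_\alpha\langle F_\alpha\rangle\le|\Lambda|\Delta+\sum_\alpha\Big[\langle A_\alpha\rangle+3s\sum_{e\text{ leaving }B_\alpha}\big(\langle F_\alpha\rangle+\langle U_eF_\alpha U_e\rangle\big)\Big].
$$

Average over translates of the packing and take $\lambda$ large. This gives (3.5). ∎

### C. Singlets at short distances

Let $Q_B$ project on the orthogonal complement of the states that are symmetric in the pseudo-spins of the particles in $B$. It commutes with every $n_i$, and with $U_e$ for $e\subset B$. For $i,j\in B$,

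$$
\Pi_{ij}\le Q_B\le Q_{B^+}\le C_B\sum_{p\ne q\in B^+}\Pi_{pq}.\tag{3.7}
$$

The last bound holds because both sides have the same kernel.

For a cube of side at least 3, Lemma 3 applies with $A=0$ and

$$
F=Q_B\,\mathbf 1[B\text{ has at least two holes}].
$$

To check positivity we use an elementary case of pebble motion on graphs [12], with coordinate bonds only. Let neighboring sites $i,j$ be occupied. One of them, say $i$, has two further neighbors $p,q$ in $B$. Since $d\ge2$, the set $B\setminus\{i,j\}$ is connected, so hops within it bring two holes to $p$ and $q$. The moves

$$
i\to p,\qquad j\to i\to q,\qquad p\to i\to j,\qquad q\to i
$$

exchange the two particles. Reversing the preparatory hops restores all other sites. A null vector of $G_B$ with at least two holes is thus invariant under all permutations of the sites, and $Q_B$ annihilates it.

For $e$ leaving $B$, both $F$ and $U_eFU_e$ are at most $Q_{B^+}$. By (3.5) and (3.7), for every $\varepsilon'>0$ there is $M$ with $\overline F\le\varepsilon'm+M\Delta$.

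Now let $|i-j|\le n$. Choose a cube $B'$ of side $\ell$ not containing $i,j$, and a cube $B$ of side $n+1+\ell$ containing $B'$, $i$ and $j$. Then

$$
\Pi_{ij}\le\Pi_{ij}\,\mathbf 1[B'\text{ has at most one hole}]+F .
$$

Bound the first term by (3.3). Take $\ell$ large and then $\varepsilon'$ small. We conclude that for every $n$ and $\varepsilon>0$, and all large $L$,

$$
\overline{\Pi_{ij}}\le\varepsilon m+M(n,\varepsilon)\,\Delta\qquad\text{whenever }|i-j|\le n .\tag{3.8}
$$

### D. Singlets at long distances

We use a weighted path comparison of the kind developed for exclusion processes [13,14], with weights adapted to the empty regions.

Let $|i-j|=n$, and take sites $y_0=i,y_1,\dots,y_n=j$ with $|y_l-y_{l+1}|=1$. Fix an occupied set $X$ containing $i,j$. Let $p_l\in X$ be a particle nearest to $y_l$, at distance $k_l$. Then $p_0=i$ and $p_n=j$, and both $p_l$ and $p_{l+1}$ lie within distance $k_l+2$ of $y_l$.

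After erasing loops, the transposition $(ij)$ is a product of transpositions $(p_lp_{l+1})$, each used at most twice. On occupied sites, $\Pi$ is half of one minus the transposition. Put $\Pi_{pp}=0$ and $\Omega(X)=\sum_{l<n}e^{k_l}$. The triangle and Cauchy–Schwarz inequalities give

$$
\|\Pi_{ij}\Psi(X)\|^2\le4\,\Omega(X)\sum_{l<n}e^{-k_l}\|\Pi_{p_lp_{l+1}}\Psi(X)\|^2 .
$$

Fix $\Gamma\ge1$. Bound each summand by the sum over all possible values of $k_l,p_l,p_{l+1}$. The sets $X$ with $\Omega\le\Gamma n$ then contribute at most $4\Gamma n^2\,\Xi$ to $\overline{\Pi_{ij}}$, where

$$
\Xi=\sum_{k\ge0}e^{-k}(2k+5)^{2d}\max_{|p-q|\le2k+4}\overline{\Pi_{pq}} .
$$

For the other sets, put $k_*=\lceil\log n\rceil$ and use

$$
\mathbf 1[\Omega>\Gamma n]\le\sum_{l<n}Z_{k_*+1}(y_l)+\frac1{\Gamma n}\sum_{l<n}\sum_{k=0}^{k_*}e^kZ_k(y_l).
$$

Here $k_*+1\le\min(2n,L/4)$. By (3.4), these sets contribute at most $C(nm+n^2m/\Gamma+n\Delta)$. Hence

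$$
\frac{\overline{\Pi_{ij}}}{n^2}\le4\Gamma\,\Xi+C\Big(\frac1\Gamma+\frac1n\Big)m+C\Delta ,\tag{3.9}
$$

with $C$ independent of $\Gamma$.

Choose $\Gamma$ and $n_0$ so that the middle term is at most $m/4$ for $n\ge n_0$. The maximum in $\Xi$ is at most $(2k+4)^2m$, so the terms beyond some fixed $k_1$ contribute at most $m/8$ to $4\Gamma\Xi$. By (3.8), the terms with $k\le k_1$ contribute at most $m/8+C\Delta$. For $n<n_0$, use (3.8) directly with $\varepsilon=\frac12$.

All these choices depend only on $\delta$ and the lattice. Taking the maximum over $i,j$ gives $m\le m/2+C\Delta$, which proves Theorem 1. ∎

## IV. Phase diagram and low-energy excitations

We restore $t$ and assume (2.3).

### A. Isotropic exchange: saturated ferromagnet

**Theorem 2.** *Let $J=J_z\le J_*$. The ground states are exactly the $N+1$ states of the spin-$N/2$ multiplet of $\psi_N$. The lowest energy $E_S$ at total spin $S$ satisfies*

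$$
E_S-E(N)\ge\frac{ct}{L^2}\Big(\frac N2-S\Big),\qquad E_{N/2-1}-E(N)\le\frac{C(t+|J|)}{L^2}.\tag{4.1}
$$

*Proof.* At total spin $S$,

$$
\sum_{i<j}\Pi_{ij}=\frac12\Big[\frac N2\Big(\frac N2+1\Big)-S(S+1)\Big]\ge\frac N4\Big(\frac N2-S\Big).
$$

Summing (2.4) over all $u$ and using (2.5) gives the lower bound. At $S=N/2$ we have $H=H_0$, which identifies the ground states.

For the upper bound take the usual spin wave $\sum_je^{ik\cdot j}S_j^-\psi_N$, with $k=(2\pi/L,0,\dots,0)$. By the eigenvalue equation for $\psi_N$, its unnormalized expectation of $H-E(N)$ is

$$
\tfrac12\sum_{e=\{p,q\}}\big\langle tT_e-Jn_pn_q\big\rangle_{\psi_N}\,|e^{ik\cdot p}-e^{ik\cdot q}|^2\le C(t+|J|)N/L^2 .
$$

Its component of spin $N/2-1$ has squared norm $N-\langle|\sum_je^{ik\cdot j}n_j|^2\rangle_{\psi_N}/N$. This is at least $cN$, since at most $N/2$ sites have phase within $\pi\delta/4$ of any given angle. The remaining component has nonnegative excitation energy. ∎

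The spin gap therefore has exactly the order $L^{-2}$ of a quadratic magnon.

For even $N$, the ground state with $N_a=N_b$ has in-plane long-range order, since $\langle(S^x_{\rm tot})^2+(S^y_{\rm tot})^2\rangle=N(N+2)/4$. It also satisfies

$$
\langle a_i^\dagger a_j\rangle=\langle b_i^\dagger b_j\rangle=\tfrac12\langle a_i^\dagger a_j\rangle_{\psi_N}.
$$

On the square lattice with even $L$ and $N=|\Lambda|/2$, a sublattice rotation turns $\psi_N$ into the ground state of the spin-$\frac12$ XXZ antiferromagnet with anisotropy $V/2t$. That state has in-plane long-range order for all sufficiently small $V/t\ge0$ [15,16]. Hence both species condense. This establishes an FM+2SF ground state of the Hamiltonian of Ref. [2] at this filling, for all small $J=J_z\ge0$.

The threshold $J_*$ cannot be independent of the hole density $h=1-N/|\Lambda|$, as a variational argument of the type in Ref. [17] shows. Let $h\le\frac12$, let $L$ be even, and let $J=J_z>0$. The hole version of (2.7) writes $H_0$ as a constant plus

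$$
\sum_{e=\{i,j\}}\big[t(\chi_e-T_e)+(2t+V)(1-n_i)(1-n_j)\big]\ge0 .
$$

Fill one half of the torus with singlet dimers. In the other half, take the uniform superposition of all configurations of $a$-bosons with hole density $2h$. This state has energy at most

$$
E(N)+(3zth^2-J/4)|\Lambda|+O(L^{d-1}).
$$

Saturation therefore fails for $J>12zth^2$ and large $L$.

### B. The region $J>J_z$: demixing

**Theorem 3.** *Let $J_z<J\le J_*$.*

*(a) At fixed $N$ the ground-state space is spanned by $\psi_N$ and its copy made of $b$-bosons.*

*(b) At fixed $N_a$ and $N_b$, every ground state $\Psi$ has $\sum_e\langle D_e\rangle=O(L^{d-1})$. As $L\to\infty$ at fixed couplings, the expected fraction of cubes of any fixed size that contain both species tends to zero, and*

$$
\max_k\ \frac1{|\Lambda|}\Big\|\sum_je^{ik\cdot j}S_j^-\Psi\Big\|\longrightarrow0 .\tag{4.2}
$$

*Proof.* The two states in (a) have energy $E(N)$. By (2.5), any ground state minimizes $H_0$ and is annihilated by every $D_e$. By Theorem 1 it lies in the multiplet of $\psi_N$. Since $\psi_N>0$, only the two extreme members have no unlike neighbors. This proves (a).

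For (b), order the sites lexicographically. In each configuration of $\psi_N$, assign species $a$ to the first $N_a$ particles and species $b$ to the rest. There are then $O(L^{d-1})$ unlike bonds.

A hop respects this assignment unless it wraps around the first direction or meets the layer containing the $N_a$-th particle. Each configuration thus has $O(L^{d-1})$ violating hops. Violation is symmetric under reversing the hop, and $\psi_N(X)\psi_N(X^e)\le\frac12[\psi_N(X)^2+\psi_N(X^e)^2]$. The trial energy is therefore $E(N)+O(L^{d-1})$. By (2.5), a ground state has $\sum_e\langle D_e\rangle=O(L^{d-1})$ and $\Delta=O(1/L)$.

Let $B$ be a cube of side $r$. Let $F$ project on both species being present in $B$, and put $A=\sum_{e\subset B}D_e$. In such a configuration take an unlike pair at minimal graph distance in $B$. The interior of a shortest path between them is empty, so hops make the pair adjacent. Hence $G_B+A$ is strictly positive on the range of $F$. Lemma 3 gives $\limsup\overline F\le2\varepsilon$ for every $\varepsilon$, so $\overline F\to0$.

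Finally, $\sum_{j\in B}e^{ik\cdot j}S_j^-$ has norm at most $r^{d/2}$ on the range of $1-F$, and at most $r^d$ in general. Averaging over translates bounds the left side of (4.2) by $r^{-d/2}+\overline F^{\,1/2}$. Let $L\to\infty$ and then $r\to\infty$. ∎

The triangular-lattice model of Ref. [2] has $J>0$ and $J_z=W=0$, so Theorem 3 applies at large $t/J$. Its ground state then has neither $120^\circ$ order nor in-plane FM order. The in-plane ferromagnet of the effective XY model, phase D of Ref. [2], is therefore not the large-hopping phase of the t-J model itself. The homogeneous densities assumed in the effective model exclude demixing. The separation seen in the quasi-classical simulation of Ref. [2] agrees qualitatively with Theorem 3.

### C. The region $J<J_z$: in-plane order

**Theorem 4.** *Let $J<J_z$, $J\le J_*$ and $N_a=N_b$. For every ground state and every cube $B$ of side $2\le r\le\min\{L/2,\ c\sqrt{t/(J_z-J)}\}$, the total pseudo-spin of $B$ satisfies*

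$$
\overline{(S_B^x)^2+(S_B^y)^2}\ge c\,r^{2d}.\tag{4.3}
$$

*Proof.* First apply Lemma 3 to $\psi_N$ on a cube $B_0$ with $\delta|B_0|\ge2$. Take $F=\mathbf 1[n_{B_0}\ge2]$, and let $A$ be the sum of $n_in_j$ over its bonds. Here $\Delta=0$ and $\overline F\ge\delta/2$, so $\sum_{\langle i,j\rangle}\langle n_in_j\rangle_{\psi_N}\ge c|\Lambda|$.

The member of the multiplet of $\psi_N$ with $N_a=N_b$ has no singlets and has $\langle D_{ij}\rangle\ge\frac12\langle n_in_j\rangle$. Use it as a trial state and compare with (2.5). Every ground state then satisfies

$$
\sum_e\langle D_e\rangle\ge c|\Lambda|,\qquad\Delta\le\tfrac z2(J_z-J).
$$

Now use the identity

$$
(S_B^x)^2+(S_B^y)^2=n_B^an_B^b+\tfrac12n_B-2\sum_{i<j\in B}\Pi_{ij}.
$$

Both $n^a_B$ and $n^b_B$ are at least $z^{-1}\sum_{e\subset B}D_e$. By Jensen's inequality, the first term has average at least $cr^{2d}$. By Theorem 1, the average of the singlet sum is at most $Cr^{2d+2}(J_z-J)/t$. This gives (4.3). ∎

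This region includes the FM square-lattice model of Ref. [2] at small $|J|/t$. Take $L\to\infty$ first, at $N_a=N_b$. For $J>J_z$, Theorem 3 shows that the left side of (4.3) is at most $r^d/2$ in this limit. For any fixed large $r$, this local observable therefore jumps across the line $J=J_z$.

## V. Conclusion

We have shown that the hopping of two-component hard-core bosons controls pseudo-spin singlets at all distances, uniformly in the volume, at every fractional filling in $d\ge2$. The polarized ground state, previously proved without spin-dependent forces and observed numerically with AF exchange, persists exactly over a finite range of AF exchange. Its spin gap is of order $L^{-2}$. At weak exchange, the isotropic line is a discontinuous boundary between a demixed phase and a mixed phase with in-plane FM correlations.

Three questions remain open. The proof gives $J_*>0$ but no useful numerical value, and no lower bound matching the upper bound of order $th^2$. For $J<J_z$ we obtain order up to the length $\sqrt{t/(J_z-J)}$, not true long-range order. Finally, we deduce Bose condensation only where it is already known for the one-species gas.
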